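# A short proof of uniqueness and nondegeneracy for the pure-power Born–Infeld equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo recently proved that the positive ground state of the pure-power Born–Infeld equation is unique up to translation and nondegenerate. We give a short proof, valid for all positive finite-energy solutions. Along a radial solution, the kinetic fraction of the energy increases from 0 to 1. With this fraction as the independent variable, the radial equation becomes a cooperative planar system. One elementary maximum principle then gives both uniqueness and nondegeneracy.

## 1. Introduction

Let $N\ge3$ and $p>2^*=2N/(N-2)$. We consider

$$
-\operatorname{div}a(\nabla u)=|u|^{p-2}u\quad\text{in }\mathbb R^N,
\qquad a(\xi)=\frac{\xi}{\sqrt{1-|\xi|^2}}. \tag{1}
$$

Write $\mathcal D=D^{1,2}(\mathbb R^N)$. A function $u\in\mathcal D$ is *admissible* if $\|\nabla u\|_\infty\le1$. It is then bounded and tends to zero at infinity. A *finite-energy solution* is an admissible function that satisfies (1) weakly against every test function in $C_c^\infty(\mathbb R^N)$, with both integrals finite. A *ground state* minimizes

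$$
\int_{\mathbb R^N}\Big(1-\sqrt{1-|\nabla u|^2}-\frac{|u|^p}{p}\Big)dx
$$

among nonzero finite-energy solutions. The linearized operator at a positive solution $u$ is

$$
L_uv=-\operatorname{div}\big(Da(\nabla u)\nabla v\big)-(p-1)u^{p-2}v,
$$

and $\ker L_u$ denotes the space of weak solutions $v\in\mathcal D$ of $L_uv=0$.

**Theorem.** *Let $N\ge3$ and $p>2^*$. Equation (1) has exactly one positive radial finite-energy solution $Q$. It is a ground state, and $Q'(r)<0$ for $r>0$. Every positive finite-energy solution is a translate of $Q$, and*

$$
\ker L_Q=\operatorname{span}\{\partial_{x_1}Q,\dots,\partial_{x_N}Q\}.
$$

**Corollary.** *The nonzero admissible functions that attain equality in the sharp inequality*

$$
\int_{\mathbb R^N}\big(1-\sqrt{1-|\nabla u|^2}\big)dx\ \ge\ C_{N,p}\,\|u\|_p^{Np/(N+p)} \tag{2}
$$

*are exactly the functions $\pm sQ((x-y)/s)$ with $s>0$ and $y\in\mathbb R^N$.*

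### Previous results

Bonheure, De Coster and Derlet [3] proved that a positive radial solution exists and that the best constant in (2) is attained. Azzollini [1] proved the decay rate of positive radial finite-energy solutions, and found infinitely many positive radial solutions of infinite energy. Byeon, Ikoma, Malchiodi and Mari [4] established regularity. Bieganowski, Ikoma and Mederski [2] constructed ground states and related them to the optimizers of (2).

Luo [7, Theorems 1.1 and 1.2, Corollary 1.3] proved the Theorem for ground states and deduced the Corollary. His proof has four parts:

1. Symmetry follows from the equality case of the Pólya–Szegő inequality.
2. Nondegeneracy follows from a Morse index computation, a nodal count, a Wronskian argument with an exact cancellation, and spherical harmonics.
3. Uniform estimates, compactness and continuation show that the number of radial solutions of index one does not depend on $p$.
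4. An asymptotic analysis shows that this number is one for large $p$.

The preprint [7] is also listed under a title referring to all positive finite-energy solutions. I have not seen the text of that version. I therefore prove the Theorem in this stronger form, claim no priority for the statement, and compare proofs only with the ground-state version.

### What is new

The contribution is the proof. It works at a fixed $p$ and uses no Morse index, rearrangement, compactness, continuation or large-$p$ analysis. The new ingredients are the independent variable $\tau$ in (6) and its monotonicity (Lemma 2). Radial uniqueness and nondegeneracy then both follow from Lemma 3.

Two related ideas are classical: passing to an autonomous system in the manner of Emden and Fowler, and comparing radial solutions at equal values of $u$ rather than of $r$ (Peletier–Serrin [8], Erbe–Tang [5]). Our variable $b$ is a normalized Pohozaev function, of the kind used in [5]. The reduction to radial functions in Section 5 uses standard methods and is given in full.

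### Quoted results

Besides textbook ODE and elliptic theory, we use three facts. All three are also inputs to [7]. No result of [7] is used.

**(F1) Regularity** [4, Proposition 2.10]. Let $u$ be bounded and 1-Lipschitz on $\mathbb R^N$, with $(1-|\nabla u|^2)^{-1/2}\in L^1_{\rm loc}$. Suppose that $-\operatorname{div}a(\nabla u)=\rho\in L^\infty$ holds against compactly supported Lipschitz test functions. Then $\|\nabla u\|_\infty<1$ and $u\in W^{2,t}_{\rm loc}$ for all $t<\infty$.

**(F2) Existence** [2, Theorem 1.2]. Equation (1) has a positive ground state.

**(F3) Optimizers** [3, Theorem 1.2], [2, Theorems 1.2 and 1.4]. Inequality (2) has a nonzero optimizer. Every nonzero optimizer has the form $\pm sU(\cdot/s)$, where $s>0$ and $U$ is a positive ground state. This fact is needed only for the Corollary.

Every finite-energy solution satisfies the hypotheses of (F1). Indeed, test functions equal to $x_i$ on a ball show that $a(\nabla u)\in L^1_{\rm loc}$. We have $(1-|\xi|^2)^{-1/2}\le1+|a(\xi)|$, and mollification allows Lipschitz test functions. By (F1) and Schauder theory, a positive finite-energy solution $u$ is smooth and satisfies $\|\nabla u\|_\infty<1$. The elements of $\ker L_u$ are then smooth as well.

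## 2. Radial solutions at zero and at infinity

In Sections 2–4, $u$ is a positive radial finite-energy solution and $\eta$ is a radial element of $\ker L_u$, possibly zero. Put

$$
n=N-1,\qquad w=\frac{-u'}{\sqrt{1-u'^2}},\qquad K(w)=\sqrt{1+w^2}-1 .
$$

Equation (1) becomes

$$
u'=-K'(w),\qquad (r^nw)'=r^nu^{p-1}. \tag{3}
$$

Thus $r^nw=\int_0^rs^nu^{p-1}ds>0$ and $u'<0$ for $r>0$. Since $u$ decreases, the same integral gives

$$
ru^{p-1}<Nw\qquad(r>0). \tag{4}
$$

With $\omega=-\eta'/K''(w)$, the equation $L_u\eta=0$ is the linearization of (3):

$$
\eta'=-K''(w)\,\omega,\qquad (r^n\omega)'=(p-1)r^nu^{p-2}\eta. \tag{5}
$$

**Lemma 1.** *As $r\to0$,*

$$
\frac wr\to\frac{u(0)^{p-1}}N,\qquad \frac\omega r\to\frac{(p-1)u(0)^{p-2}\eta(0)}N .
$$

*There are $M>0$ and $J\in\mathbb R$ such that, as $r\to\infty$,*

$$
r^nw\to M,\qquad r^{N-2}u\to\frac M{N-2},\qquad r^n\omega\to J,\qquad r^{N-2}\eta\to\frac J{N-2}.
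$$

*Proof.* The limits at zero follow by integrating the second equations in (3) and (5).

Both pairs $(v,j)=(u,r^nw)$ and $(v,j)=(\eta,r^n\omega)$ satisfy

$$
v'=-c\,r^{-n}j,\qquad |j'|\le(p-1)r^nu^{p-2}|v|,
$$

with $c=(1+w^2)^{-1/2}$ and $c=(1+w^2)^{-3/2}$ respectively. By Cauchy–Schwarz, a radial function in $\mathcal D$ is $O(r^{-(N-2)/2})$ at infinity. Since $p>2^*$, it follows that $u^{p-2}=O(r^{-2-\kappa})$ for some $\kappa>0$. We take $\kappa$ irrational to avoid logarithms.

Suppose that $v=O(r^{-\beta})$, where $\beta>0$ and $\beta+\kappa\ne N-2$. Integrating $j'$ from $1$, and then $v'$ from infinity, gives

$$
j=O(1+r^{N-2-\beta-\kappa}),\qquad v=O(r^{2-N}+r^{-\beta-\kappa}).
$$

Starting from $\beta=(N-2)/2$, we reach $v=O(r^{2-N})$ in finitely many steps. Then $j'=O(r^{-1-\kappa})$, so $j$ has a finite limit. In particular $w\to0$ and $c\to1$, and integrating $v'$ gives the limit of $r^{N-2}v$. Finally, $M>0$ because $r^nw$ is positive and increasing. ∎

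## 3. The kinetic fraction

Define

$$
H=K(w)+\frac{u^p}p,\qquad \tau=\frac{K(w)}H,\qquad b=\frac{p\,rH}{uw}. \tag{6}
$$

Here $H$ is the energy of the ODE (3), and $\tau$ is its kinetic fraction. The map $(r,u,w)\mapsto(\tau,H,b)$ is a diffeomorphism from $(0,\infty)^3$ onto $(0,1)\times(0,\infty)^2$. Indeed, $\tau$ and $H$ determine $u$ and $w$, and then $b$ determines $r$.

Set

$$
\theta=\frac{wK'(w)}{K(w)}=1+\frac1{\sqrt{1+w^2}}=\frac{2+\tau H}{1+\tau H}\in(1,2),
$$

and let a dot denote $r\,d/dr$. By (3) and (6),

$$
\frac{\dot u}u=-\frac{\theta\tau b}p,\qquad
\frac{\dot w}w+n=\frac{ru^{p-1}}w=(1-\tau)b,\qquad
\dot H=-nwK'(w). \tag{7}
$$

Taking logarithmic derivatives of $1-\tau=u^p/(pH)$ and of $b$, we obtain the autonomous system

$$
\dot H=-n\theta\tau H,\qquad
\dot\tau=\theta\tau(1-\tau)(b-n),\qquad
\dot b=\theta b\,R(\tau,H,b), \tag{8}
$$

where

$$
R(\tau,H,b)=\frac{N-(1-\tau)b}{\theta}-\tau\Big(n-\frac bp\Big).
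$$

The proof rests on the fact that $\theta$ is strictly decreasing in $H$. It gives

$$
R_H=\frac{\tau\,\big(N-(1-\tau)b\big)}{(2+\tau H)^2}>0
\qquad\text{whenever }(1-\tau)b<N. \tag{9}
$$

By (4) and (7), the condition $(1-\tau)b<N$ holds along the whole solution.

The end values of $\tau$ and $b$ do not depend on the solution:

$$
\begin{aligned}
(\tau,\theta,b,\dot b)&\to(0,\,2,\,N,\,0)&&\text{as }r\to0,\\
(\tau,\theta,b,\dot b)&\to\big(1,\,2,\,\tfrac{p(N-2)}2,\,0\big)&&\text{as }r\to\infty.
\end{aligned} \tag{10}
$$

To see this, use Lemma 1. At both ends $w\to0$, so $\theta\to2$. At zero, $\tau\to0$ and $(1-\tau)b=ru^{p-1}/w\to N$. At infinity, $K(w)\sim M^2r^{-2n}/2$ and $u^p=O(r^{-p(N-2)})=o(r^{-2n})$, so $\tau\to1$. Also $\theta\tau b/p=-\dot u/u\to N-2$. Substituting these limits gives $R\to0$ at both ends.

Both end values of $b$ exceed $n$. We now show that $b$ exceeds $n$ everywhere. The idea is that, once $\tau$ has stopped increasing, the loss of energy prevents it from ever passing that value.

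**Lemma 2.** *We have $b>n$ for all $r>0$. Hence $r\mapsto\tau$ is an increasing diffeomorphism from $(0,\infty)$ onto $(0,1)$.*

*Proof.* Suppose not. Let $r_0$ be the first point where $b=n$, and put $\tau_0=\tau(r_0)$. Then $\tau$ increases from $0$ to $\tau_0$ on $(0,r_0]$, and $\dot b(r_0)\le0$.

If $\dot b(r_0)=0$, then $R=\dot\tau=\dot b=0$ at $r_0$, so $\ddot b=\theta bR_H\dot H<0$ there. This is impossible, since $b>n$ to the left of $r_0$. Thus $R(\tau_0,H(r_0),n)<0$. Since $H$ decreases, (9) gives $\dot b<0$ at every $r\ge r_0$ where $(\tau,b)=(\tau_0,n)$. By (8), every such $r$ is a local maximum point of $\tau$.

Because $\tau\to1$, the number $r_2=\inf\{r:\tau(r)>\tau_0\}$ lies in $[r_0,\infty)$. We have $\tau(r_2)=\tau_0$ and $\dot\tau(r_2)\ge0$, and $r_2$ is not a local maximum point of $\tau$. Hence $b(r_2)>n$. Let $r_1\in[r_0,r_2)$ be the last point before $r_2$ where $b=n$. On $[r_1,r_2]$, the function $\tau$ increases from $\tau_1=\tau(r_1)$ to $\tau_0$.

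The solution therefore runs upward through $[\tau_1,\tau_0]$ twice: first within $(0,r_0]$, and later on $[r_1,r_2]$. Write these two arcs as graphs $(H_1,b_1)(\tau)$ and $(H_2,b_2)(\tau)$. They are continuous on $[\tau_1,\tau_0]$. In the interior they satisfy $H_2<H_1$, $b_i>n$, and

$$
\frac{db_i}{d\tau}=\frac{b_i\,R(\tau,H_i,b_i)}{\tau(1-\tau)(b_i-n)} .
$$

By (9), $b_2-b_1$ has a negative derivative at each of its interior zeros. It therefore cannot pass from negative to positive values. But $b_2(\tau_1)=n<b_1(\tau_1)$ and $b_2(\tau_0)>n=b_1(\tau_0)$, a contradiction. ∎

## 4. Radial uniqueness and nondegeneracy

By Lemma 2 we may take $\tau\in(0,1)$ as the independent variable. As unknowns we use

$$
h=\log H,\qquad z=b-n\log b .
$$

Since $dz/db>0$ for $b>n$, we regard $b$ as an increasing function of $z$. System (8) becomes

$$
\frac{dh}{d\tau}=-\frac n{(1-\tau)(b-n)}=:f(\tau,z),\qquad
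\frac{dz}{d\tau}=\frac{R(\tau,H,b)}{\tau(1-\tau)}=:g(\tau,h,z). \tag{11}
$$

For each $\tau$, the solution lies in the region $n<b<N/(1-\tau)$, which is a convex strip in the $(h,z)$-plane. Throughout this strip,

$$
f_z>0,\qquad g_h>0,\qquad
g_z<0\ \text{ if }\tau\le\tfrac12,\qquad
g_z>0\ \text{ if }\tau\ge\tfrac p{p+1}. \tag{12}
$$

The first inequality is immediate and the second is (9). The last two hold because $g_z$ has the sign of $R_b=\tau/p-(1-\tau)/\theta$, and $1<\theta<2<p$.

**Lemma 3.** *Let $A,B,C$ be continuous on $(0,1)$, with $A>0$, $B>0$, $C\le0$ near $0$, and $C\ge0$ near $1$. Suppose that*

$$
X'=AY,\qquad Y'=BX+CY\qquad\text{on }(0,1), \tag{13}
$$

*and that $Y\to0$ at both endpoints. Then $X\equiv Y\equiv0$.*

*Proof.* The signs of $C$ make $\mu(\tau)=\exp\big(-\int_{1/2}^\tau C\big)$ bounded. So $\mu Y\to0$ at both endpoints, and $(\mu Y)'=\mu BX$.

Suppose $Y\not\equiv0$. After changing the sign of $(X,Y)$ if necessary, $\mu Y$ has a positive interior maximum. At that point $X=0$ and $X'=AY>0$. Hence $(\mu Y)'>0$ just to the right of the maximum, which is impossible. Thus $Y\equiv0$, and then $BX\equiv0$. ∎

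**Proposition 4.** *There is at most one positive radial finite-energy solution.*

*Proof.* Two solutions give two solutions $(h_1,z_1)$ and $(h_2,z_2)$ of (11) on $(0,1)$. The differences $X=h_2-h_1$ and $Y=z_2-z_1$ satisfy (13), where $A,B,C$ are the averages of $f_z,g_h,g_z$ over the segment joining the two points. These coefficients have the required signs by (12), and $Y\to0$ at both ends by (10).

By Lemma 3, the two solutions trace the same curve in the coordinates $(\tau,H,b)$. They therefore trace the same curve in the coordinates $(r,u,w)$, and so they coincide. ∎

**Proposition 5.** *Every radial $\eta\in\ker L_u$ is zero.*

*Proof.* We linearize the preceding argument. For a smooth function $G(r,u,w)$, write $\delta G=G_u\eta+G_w\omega$, evaluated along the solution. Put $\sigma=\delta\tau/\dot\tau$.

Let $(u_\varepsilon,w_\varepsilon)$ solve (3) with the value $(u+\varepsilon\eta,w+\varepsilon\omega)$ at $r=1$. Fix any compact subinterval of $(0,\infty)$. For small $\varepsilon$, this solution exists there, depends smoothly on $\varepsilon$, and satisfies $u_\varepsilon,w_\varepsilon>0$ and $b_\varepsilon>n$. It therefore gives a local solution of (11).

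By (5), the $\varepsilon$-derivative of $G$ at $\varepsilon=0$ with $r$ fixed is $\delta G$. By the chain rule, the derivative with $\tau$ fixed is $\delta G-\sigma\dot G$. Differentiating (11) in $\varepsilon$ shows that

$$
X=\delta h-\sigma\dot h,\qquad
Y=\delta z-\sigma\dot z=\Big(1-\frac nb\Big)(\delta b-\sigma\dot b),
$$

as functions of $\tau$, satisfy (13) on $(0,1)$ with $(A,B,C)=(f_z,g_h,g_z)$.

It remains to check the boundary condition. From (6) and (8),

$$
\sigma=\frac1{b-n}\Big(\frac\omega w-\frac p\theta\,\frac\eta u\Big),\qquad
\frac{\delta b}b=(\theta\tau-1)\frac\omega w+\big(p(1-\tau)-1\big)\frac\eta u .
$$

By Lemma 1,

$$
\Big(\frac\eta u,\frac\omega w\Big)\to\frac{\eta(0)}{u(0)}\,(1,\,p-1)\quad(r\to0),
\qquad
\Big(\frac\eta u,\frac\omega w\Big)\to\frac JM\,(1,\,1)\quad(r\to\infty).
$$

Together with (10), this shows that at both ends $\sigma$ is bounded, $\dot b\to0$ and $\delta b\to0$. So $Y\to0$ at both ends, and Lemma 3 gives $X\equiv Y\equiv0$.

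Thus $\delta G=\sigma\dot G$ for $G=\tau,h,z$. These three functions are coordinates on the region $b>n$, so the identity holds for every $G$. Taking $G=r$ gives $0=\sigma r$, so $\sigma=0$. Taking $G=u$ then gives $\eta=0$. ∎

## 5. Reduction to radial functions

Let $u$ be any positive finite-energy solution, and put $V=(p-1)u^{p-2}$. Since $u\in L^{2^*}\cap L^\infty$ and $p>2^*$, we have $V\in L^{N/2}$ and $u^{p-1}\in L^{2N/(N+2)}$. On the ball $|\xi|\le\|\nabla u\|_\infty<1$, the symmetric matrix $Da(\xi)$ is bounded and satisfies $Da(\xi)\ge I$. Consequently the form

$$
\mathcal B(v,\varphi)=\int_{\mathbb R^N}\big(Da(\nabla u)\nabla v\cdot\nabla\varphi-Vv\varphi\big)dx
$$

is continuous on $\mathcal D$. Both (1) and the equation $L_uv=0$ may be tested with any element of $\mathcal D$.

**Proposition 6.** *The solution $u$ is radial about some point.*

*Proof.* We use moving planes [6] in integral form, as in [9]. Fix a unit vector $e$ and set

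$$
\Sigma_\lambda=\{x\cdot e>\lambda\},\qquad
u_\lambda(x)=u\big(x+2(\lambda-x\cdot e)e\big),\qquad
E_\lambda=\Sigma_\lambda\cap\{u>u_\lambda\}.
$$

Subtracting the equations for $u$ and $u_\lambda$ gives

$$
-\operatorname{div}\big(\mathcal A_\lambda\nabla(u-u_\lambda)\big)=u^{p-1}-u_\lambda^{p-1}, \tag{14}
$$

where $\mathcal A_\lambda=\int_0^1Da\big(t\nabla u+(1-t)\nabla u_\lambda\big)dt\ge I$ is smooth and bounded. Test (14) with $\varphi=(u-u_\lambda)\mathbf 1_{E_\lambda}\in\mathcal D$. With $S$ the Sobolev constant, we get

$$
S\|\varphi\|_{2^*}^2\le\|\nabla\varphi\|_2^2\le\int_{E_\lambda}V\varphi^2\,dx
\le\|V\|_{L^{N/2}(E_\lambda)}\|\varphi\|_{2^*}^2 .
$$

Hence $E_\lambda$ is empty whenever $\|V\|_{L^{N/2}(E_\lambda)}<S$. This holds for all large $\lambda$. On the other hand, $0\in E_\lambda$ for very negative $\lambda$, since $u(2\lambda e)\to0$. So $\Lambda=\sup\{\lambda:E_\lambda\ne\emptyset\}$ is finite, and $u\le u_\Lambda$ in $\Sigma_\Lambda$ by continuity.

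By (14) and the strong maximum principle, either $u\equiv u_\Lambda$ or $u<u_\Lambda$ throughout $\Sigma_\Lambda$. In the second case $\mathbf 1_{E_\lambda}\to0$ almost everywhere as $\lambda\to\Lambda$. Dominated convergence then makes $E_\lambda$ empty for all $\lambda$ near $\Lambda$, contrary to the definition of $\Lambda$.

Thus $u$ has a hyperplane of symmetry orthogonal to each direction $e$. Every such hyperplane contains the barycentre of the nonempty bounded open set $\{u>\frac12\max u\}$. So $u$ is radial about that point. ∎

**Proposition 7.** *If $u$ is radial, then $\ker L_u=\operatorname{span}\{\partial_{x_1}u,\dots,\partial_{x_N}u\}$.*

*Proof.* By Lemma 1 and (3), $u'=O(r^{1-N})$ and $u''=-K''(w)(u^{p-1}-nw/r)=O(r^{-N})$ at infinity. So $\partial_{x_i}u\in\mathcal D$, and differentiating (1) gives $\partial_{x_i}u\in\ker L_u$.

Conversely, let $v\in\ker L_u$. The Hessian $D^2u(0)=-u(0)^{p-1}I/N$ is invertible. After subtracting a linear combination of the $\partial_{x_i}u$, we may therefore assume $\nabla v(0)=0$. By Proposition 5, it suffices to show that $v$ is radial.

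Fix a unit vector $e$ and set

$$
\Sigma=\{x\cdot e>0\},\qquad \psi(x)=v(x)-v\big(x-2(x\cdot e)e\big),\qquad \zeta=-\partial_eu .
$$

Both $\psi$ and $\zeta$ belong to $\ker L_u$, and $\zeta>0$ in $\Sigma$. Since $\psi$ vanishes on $\partial\Sigma$, there are $\varphi_k\in C_c^\infty(\Sigma)$ converging to $\psi\mathbf 1_\Sigma$ in $\mathcal D$. Testing $L_u\zeta=0$ with $\varphi_k^2/\zeta$ gives Picone's identity

$$
\int_\Sigma\zeta^2\,Da(\nabla u)\nabla\Big(\frac{\varphi_k}\zeta\Big)\cdot\nabla\Big(\frac{\varphi_k}\zeta\Big)dx
=\mathcal B(\varphi_k,\varphi_k).
$$

The right side tends to $\mathcal B(\psi\mathbf 1_\Sigma,\psi\mathbf 1_\Sigma)=\mathcal B(\psi,\psi\mathbf 1_\Sigma)=0$. Since $Da\ge I$, passing to the limit on compact subsets of $\Sigma$ gives $\nabla(\psi/\zeta)=0$. Thus $\psi=c\,\zeta$ in $\Sigma$ for a constant $c$.

Since $\nabla\psi(0)=0$ and $\nabla\zeta(0)\ne0$, we have $c=0$. So $v$ is invariant under reflection in every hyperplane through the origin, and is therefore radial. ∎

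**Proof of the Theorem.** By (F2) and Proposition 6, there is a positive radial ground state $Q$. We saw after (3) that $Q'<0$ for $r>0$. By Propositions 6 and 4, every positive finite-energy solution is a translate of $Q$, and $Q$ is the only one that is radial about the origin. Proposition 7 identifies the kernel. ∎

**Proof of the Corollary.** By (F3) and the Theorem, every nonzero optimizer belongs to the family $\pm sQ((\cdot-y)/s)$, and at least one member of this family is an optimizer. Both sides of (2) are invariant under translations and sign changes, and both are multiplied by $s^N$ under $u\mapsto su(\cdot/s)$. Hence every member of the family is an optimizer. ∎
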